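\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\e{\varepsilon}
\def\grad{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[One Arbitrary Illumination]{Multi-Frequency Acousto-Optic Tomography with One Arbitrary Illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a transport model of acousto-optic tomography, Chung, Hoskins and Schotland recover the attenuation from a specially chosen illumination, and the scattering kernel from a one-parameter family of illuminations. We show that the illumination need not be designed, or even known. If the kernel is continuous, positive and reciprocal, the data from any one nonzero nonnegative source determine the attenuation and the source. They also determine the kernel if the domain is convex, the medium is smooth, and the kernel depends on the directions only through an analytic function of the cosine of the scattering angle. For bounded measurable rotation invariant kernels, one beam of fixed aperture suffices. For general kernels, we construct counterexamples for every continuous positive source.
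\end{abstract}

\maketitle

\section{Introduction}

In acousto-optic imaging, a scattering medium is lit from its boundary while an ultrasound wave passes through it. In the regime studied by Hoskins and Schotland \cite{HosSch}, the wave shifts the frequency of part of the light. The shifted light is created inside the medium, so measuring it at the boundary gives interior information. This paper asks how much of that information is available to an observer who has one light source and no control over its shape.

We use the model of Chung, Hoskins and Schotland \cite{CHS}. Let $X\subset\R^3$ be a bounded connected open set with smooth boundary and outer normal $\nu$. Put
\begin{gather*}
\Gamma_\pm=\{(x,\theta)\in\partial X\times S^2:\pm\theta\cdot\nu(x)>0\},\\
A=-\sigma+A_2,\qquad A_2u(x,\theta)=\int_{S^2}k(x,\theta,\omega)u(x,\omega)\,d\omega .
\end{gather*}
The intensity $u=u_{00}$ at the source frequency and its coherence $u_{01}$ with the shifted light satisfy
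\begin{equation}\label{System}
\begin{aligned}
\theta\cdot\grad u&=Au, & u|_{\Gamma_-}&=f,\\
\theta\cdot\grad u_{01}&=Au_{01}+\cos(Q\cdot x+\varphi)\,u,\quad & u_{01}|_{\Gamma_-}&=0.
\end{aligned}
\end{equation}
Here $f\in L^\infty(\Gamma_-)$, and the known coupling constant has been set to one. The \emph{data} of $(\sigma,k,f)$ are the functions $u_{01}|_{\Gamma_+}$ for $Q\in\R^3$ and $\varphi\in\{0,\pi/2\}$. The second phase is unnecessary if $\overline X$ and $-\overline X$ are disjoint.

A \emph{medium} is a pair $(\sigma,k)$ of bounded measurable nonnegative functions with
\begin{equation}\label{Absorption}
\int_{S^2}k(x,\theta,\omega)\,d\omega\le\sigma(x).
\end{equation}
It is \emph{reciprocal} if $k(x,\theta,\omega)=k(x,-\omega,-\theta)$, and \emph{rotation invariant} if $k=k(x,\theta\cdot\omega)$. A rotation invariant medium is \emph{regular} if $\sigma\in C^\infty(\overline X)$, $k\in C^\infty(\overline X\times[-1,1])$, and each $k(x,\cdot)$ is real analytic on $[-1,1]$. No analyticity in $x$ is required. Examples are mixtures of Rayleigh and Henyey--Greenstein kernels with smoothly varying parameters.

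The main theorem of \cite{CHS} concerns continuous reciprocal media in which \eqref{Absorption} is uniformly strict. It states that there is a source whose data determine $\sigma$, and a one-parameter family of sources whose data determine $k$. The reconstruction uses beams of aperture $h$ which oscillate at frequency $1/h$, and lets $h\to0$. Chung and Schotland \cite{ChuSch} use similar limits in a model where the wave modulates the coefficients, and note that one incident direction is enough there for rotation invariant kernels. Without ultrasound, Choulli and Stefanov \cite{ChoSte} recover both coefficients from all sources.

We will compare two triples $(\sigma,k,f)$ and $(\tilde\sigma,\tilde k,\tilde f)$ under either of the following conditions. A \emph{chord} is a component of the intersection of an oriented line with $X$. We identify it with its entry point in $\Gamma_-$ or its exit point in $\Gamma_+$.

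\begin{description}
\item[Known source condition] $f=\tilde f$, and zero is the only function in $L^\infty(X)$ whose integral vanishes on almost every chord where $f\ne0$.
\item[Unknown source condition] $f\ge0$ and $f\not\equiv0$. The kernels $k,\tilde k$ are reciprocal, and they are continuous and positive on $\overline X\times S^2\times S^2$.
\end{description}

By the Fourier slice theorem and analytic continuation, the first condition holds if $f=\tilde f$ is nonzero on all chords with directions in some open set. The second allows sources with arbitrarily small support.

\begin{theorem}\label{SigmaTheorem}
Suppose $(\sigma,k,f)$ and $(\tilde\sigma,\tilde k,\tilde f)$ have the same data, and one of the two source conditions holds. Then $\sigma=\tilde\sigma$, $f=\tilde f$, and $u=\tilde u$ on $X\times S^2$.
\end{theorem}

Our main result is that the same data determine a rotation invariant kernel.

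\begin{theorem}\label{MainTheorem}
In the setting of Theorem \ref{SigmaTheorem}, let both media be rotation invariant. Then $k(x,\cdot)=\tilde k(x,\cdot)$ for almost every $x$ at which $u(x,\cdot)$ is not a polynomial. Moreover $k=\tilde k$ in each of the following cases.
\begin{enumerate}
\item[(a)] $f\ge0$, $X$ is convex, and both media are regular.
\item[(b)] $f$ is a function of $\theta\in S^2$ alone, or $X$ is convex and $f$ is a function of $x\in\partial X$ alone; and this function is not almost everywhere equal to a continuous one.
\item[(c)] $f\ge0$, both media are continuous up to the boundary, and $(\sigma,k)$ lies in a certain dense $G_\delta$ set of such media, which does not depend on $f$.
\end{enumerate}
\end{theorem}

Thus for regular media with $k>0$ in a convex domain, the data determine the whole triple $(\sigma,k,f)$ for \emph{every} nonzero $f\ge0$. In any domain, the indicator of one fixed cap of directions determines every bounded measurable rotation invariant medium.

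Some restriction on the kernel is needed.

\begin{theorem}\label{Counterexample}
For every $X$ and every continuous $f>0$ in $L^\infty(\Gamma_-)$, there are continuous media $(1,k_+)\ne(1,k_-)$ with the same $u$ and the same data. They are smooth if $f$ is smooth.
\end{theorem}

We add three comments on the scope of these results. First, the requirement on $f$ in the known source condition is necessary. When $k=0$, the data depend only on $f(L)\exp(-\int_L\sigma)$ as a function of the chord $L$. Second, Theorem \ref{MainTheorem} treats fewer kernels than \cite{CHS}, and its part (b) is false for general reciprocal kernels (Section \ref{NonSection}). Third, two questions remain open. We do not know whether analyticity in the angle can be dropped from (a). Also, the kernels in Theorem \ref{Counterexample} are not reciprocal, and we do not know whether every strictly positive source determines a general reciprocal kernel.

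The argument is arranged as follows. Section 2 converts the data into an internal functional for each chord. Section 3 studies when $u$ can be a polynomial in $\theta$. Section 4 computes the leading singularity of the functional along the chord, which is an integral over a half circle. Bal, Jollivet and Jugnon \cite{BJJ} found this singularity in photoacoustics. For rotation invariant media it gave them one number at each point, which they used to find a Henyey--Greenstein parameter. Here the integral carries the weight $u$, and it determines all of $k(x,\cdot)$ unless $u(x,\cdot)$ is a polynomial. Section 5 treats the polynomial case using singularities of every order. Section 6 assembles the proofs and gives stability estimates.

\section{Internal Functional}

Let $\tau(x,y)$ be the integral of $\sigma$ over the segment from $x$ to $y$, with $\tau=\infty$ if the open segment is not in $X$. Let $\tau_\pm(x,\theta)$ be the integral of $\sigma$ from $x$ to the first boundary point in the direction $\pm\theta$, and put $\tau(L)=\int_L\sigma$. Write $\hat z=z/|z|$.

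Let $T=\theta\cdot\grad+\sigma$, and let $T^{-1}$ be its inverse with zero incoming values. Set $Jf=e^{-\tau_-}f$, where $f$ is extended to be constant on chords. We use bounded Borel representatives for which \eqref{Absorption} holds everywhere. In the supremum norm,
\[
\|T^{-1}A_2\|\le\sup T^{-1}\sigma=\sup(1-e^{-\tau_-})<1,
\]
so \eqref{System} is uniquely solved by Neumann series. In particular $u=\sum_{j\ge0}(T^{-1}A_2)^jJf$ is bounded and uniformly Lipschitz along chords.

The operator $G=A_2T^{-1}$ satisfies $\sum_j\|G^j\|<\infty$. In polar coordinates,
\begin{equation}\label{G}
Gg(x,\theta)=\int_X k(x,\theta,\omega)\,e^{-\tau(x,y)}\,\frac{g(y,\omega)}{|x-y|^2}\,dy,\qquad\omega=\widehat{x-y}.
\end{equation}
Replace the cosine in \eqref{System} by any bounded continuous $\phi(x)$. At the exit point of a chord $L$ with direction $\theta$, we then have
\begin{equation}\label{Outgoing}
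u_{01}(L)=\int_Le^{-\tau_+}(\phi u+S_\phi),\qquad S_\phi=\sum_{j\ge1}G^j(\phi u).
\end{equation}
The following decomposition is of the type used in \cite{ChoSte,BJJ}.

\begin{prop}\label{Functional}
We have $u_{01}(L)=\int\phi\,dH_L$, where $H_L$ is the finite measure
\[
H_L=w(\cdot,\theta)\,\delta_L+D(y,L)\,dy,\qquad w=e^{-\tau_+}u.
\]
Here $\delta_L$ is arclength on $L$, and with $\omega=\widehat{x-y}$,
\begin{equation}\label{D}
\begin{split}
D(y,L)={}&\int_Le^{-\tau_+(x,\theta)-\tau(x,y)}\,\frac{k(x,\theta,\omega)u(y,\omega)}{|x-y|^2}\,dx\\
&+O\big(1+|\log\dist(y,L)|\big).
\end{split}
\end{equation}
The data determine $w|_L$ and $D(\cdot,L)$ for almost every $L$.
\end{prop}

\begin{proof}
Let $g_j(x,\theta;y)$ be the kernel of $\phi\mapsto G^j(\phi u)$. Then $g_1$ is read off from \eqref{G}, and $g_{j+1}=Gg_j$. Convolving repeatedly with $|x|^{-2}$ gives
\[
|g_2|\le C|x-y|^{-1},\qquad |g_3|\le C(1+|\log|x-y||),\qquad |g_4|\le C.
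\]
Hence $\sum_{j\ge2}|g_j|\le C|x-y|^{-1}$, and \eqref{Outgoing} gives the formulas.

For almost every $L$, the data give the Fourier transform of $H_L$ at all rational $Q$, and so they give $H_L$. Its two terms are its singular and absolutely continuous parts. (The phase $\varphi=0$ gives the even part of $H_L$, which suffices when $\overline X\cap-\overline X=\emptyset$.)
\end{proof}

\section{RTE Solutions}

\begin{lemma}\label{Positive}
Under the unknown source condition, $u>0$ almost everywhere in $X\times S^2$ and on $\Gamma_+$. Under the known source condition with $f\ge0$, there is no ball $B\subset X$ on which $u$ vanishes identically.
\end{lemma}

\begin{proof}
In the first case put $\bar u=\int u\,d\theta$. Since $u\ge Jf$, we have $\bar u\not\equiv0$. Also $u\ge T^{-1}A_2u\ge cT^{-1}\bar u$. Integrating in $\theta$ gives $\bar u\ge c'\int_B\bar u$ on each ball $B\subset X$. By connectedness $\bar u>0$ almost everywhere, and hence so is $u$, in $X\times S^2$ and on $\Gamma_+$.

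In the second case, apply the condition to the indicator of $B$. It shows that $f>0$ on a set of chords of positive measure which meet $B$. Now use $u\ge Jf$.
\end{proof}

For the rest of this section the medium is rotation invariant. Let $u_\ell(x,\cdot)$ be the component of $u(x,\cdot)$ in the spherical harmonics of degree $\ell$, viewed as a homogeneous harmonic polynomial on $\C^3$. We say that $u$ has \emph{degree $N$} on an open set if $u=\sum_{\ell\le N}u_\ell$ there and $u_N\not\equiv0$.

Call $\zeta\in\C^3$ \emph{null} if $\zeta\cdot\zeta=0$. The substitution $\zeta=(s^2-t^2,\,i(s^2+t^2),\,2st)$ identifies harmonics of degree $\ell$ with binary forms of degree $2\ell$. Such a harmonic is therefore determined by its values at any $2\ell+1$ pairwise nonproportional null vectors.

The first claim below is the classical fact that trace-free conformal Killing tensors on $\R^3$ are polynomials. See \cite{DaiSha} for these tensors and their relation to transport.

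\begin{lemma}\label{FiniteDegree}
Let $u\in L^2$ be a weak solution of $\theta\cdot\grad u=Au$ of degree $N$ on a convex open set $B\subset X$. Then $u_N$ is a polynomial in $x$ of degree at most $2N$. If the coefficients are smooth on $\overline B$, so is $u$. If they are independent of $x$ on $B$, then $u$ is a polynomial in $x$.
\end{lemma}

\begin{proof}
On harmonics of degree $\ell$, $A_2$ acts by a scalar $k_\ell(x)$. Write $\theta\cdot\grad u_\ell=\partial_+u_\ell+(\theta\cdot\theta)\partial_-u_\ell$, where $\partial_\pm u_\ell$ is harmonic of degree $\ell\pm1$. The equation gives
\begin{equation}\label{Hierarchy}
\partial_+u_\ell=-\partial_-u_{\ell+2}-(\sigma-k_{\ell+1})u_{\ell+1}.
\end{equation}
For null $\zeta$ we have $\zeta\cdot\grad u_\ell(x,\zeta)=\partial_+u_\ell(x,\zeta)$. Take pairwise nonproportional null vectors $\zeta_1,\dots,\zeta_{2\ell+1}$. Each coefficient of $u_\ell$ is a linear combination of the functions $u_\ell(x,\zeta_i)$. So $\prod_i(\zeta_i\cdot\grad)u_\ell$ is a combination of derivatives of coefficients of $\partial_+u_\ell$.

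The span of these products is closed, so it contains the products with repeated null vectors too. Null vectors span $\C^3$, so it contains all derivatives of order $2\ell+1$. Since $\partial_+u_N=0$, the first claim follows. The others follow from \eqref{Hierarchy} by downward induction on $\ell$.
\end{proof}

\begin{lemma}\label{Generic}
Give the rotation invariant media which are continuous up to the boundary the uniform metric. For a dense $G_\delta$ set of them, no ball carries a nonzero $L^2$ solution of finite degree.
\end{lemma}

\begin{proof}
The space is complete. Fix a rational ball $B\subset X$ and integers $N,M$. Consider the set of media with a solution of degree $N$ on $B$ such that $\|u_N\|_{L^2}=1$ and $\|u\|_{L^2}\le M$. It is closed by weak compactness, because $u_N$ ranges over a fixed finite dimensional space.

Any medium can be approximated by one which, on a small ball $B'\subset B$, is independent of $x$ and has $\sigma>k_0$. For such a medium, a solution of degree $N$ on $B$ would be polynomial in $x$ on $B'$. Its leading part in $x$ is annihilated by $A$, which is injective since $|k_\ell|\le k_0<\sigma$. So $u=0$ on $B'$, and the polynomial $u_N$ vanishes, a contradiction. Each of our countably many closed sets thus has empty interior, and Baire's theorem applies.
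\end{proof}

\begin{lemma}\label{Edge}
If $f$ is as in Theorem \ref{MainTheorem}(b), then the set of $x$ for which $u(x,\cdot)$ is a polynomial has measure zero.
\end{lemma}

\begin{proof}
Suppose this set contains a compact set $E$ of positive measure. Put $S=A_2u$. Each $S(x,\cdot)$ is a spherical convolution of bounded functions, so it is continuous. If $f=f(\theta)$, then for almost every $\theta$,
\begin{equation}\label{Ratio}
f(\theta)\int_Ee^{-\tau_-(x,\theta)}dx=\int_Eu(x,\theta)\,dx-\int_ET^{-1}S(x,\theta)\,dx .
\end{equation}
We will reach a contradiction by showing that all three integrals are continuous in $\theta$. For the integral of $u$ this is dominated convergence. The same holds for the other two if $\sigma$ and $S$ are continuous, since for each fixed $\theta$ almost every line is transversal to $\partial X$.

In general, choose uniformly bounded continuous $\sigma',S'$ such that $e=|\sigma-\sigma'|+\sup_\theta|S-S'|$ is small in $L^1(X)$. This changes the two integrals by at most $C\|e\|_{L^1}$, uniformly in $\theta$. So they are uniform limits of continuous functions.

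If $X$ is convex and $f=f(p)$ with $p\in\partial X$, use \eqref{Ratio} with $f(p)$ on the left and $\theta=\widehat{x-p}$ inside the integrals. The approximation error is now at most
\[
C\int_0^1\!\int_Xe(p+t(x-p))\,dx\,dt\le C\int_0^1\min(1,t^{-3}\|e\|_{L^1})\,dt,
\]
which is small uniformly in $p$. So the integrals are continuous in $p$, and we conclude as before.
\end{proof}

\section{Half-Circle Inversion}

We now let $y$ approach $L$ in \eqref{D}. The limit at the entry point will give $\sigma$ when the source is unknown. The limit at an interior point will give $k$.

\subsection{The Entry Point}

\begin{lemma}\label{Entry}
If $k$ is continuous up to the boundary, the data determine
\[
e^{-\tau(L)}k(p,\theta,\omega)u(p,\omega)
\]
for almost every chord $L=(p,\theta)\in\Gamma_-$ and almost every $\omega$ with $\omega\cdot\nu(p)>0$.
\end{lemma}

\begin{proof}
Let $v\cdot\nu(p)<0$ and $\omega\cdot\nu(p)\ne0$. The chord through $p+\e v$ with direction $\omega$ has an endpoint $p_\e=p+O(\e)$, and $u(p+\e v,\omega)=u(p_\e,\omega)+O(\e)$. For fixed $v,\omega$, the map $p\mapsto p_\e$ tends to the identity locally in $C^1$. Approximating the boundary values of $u$ by continuous functions shows that $u(p+\e v,\omega)\to u(p,\omega)$ locally in measure.

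Put $y=p+\e v$ and $x=p+\e t\theta$ in \eqref{D}, with $v\notin\R\theta$. Null sets have null preimages under $(t,\theta)\mapsto\widehat{t\theta-v}$. So dominated convergence gives, locally in measure in $(p,\theta,v)$,
\[
\e D(p+\e v,L)\to\int_0^\infty W(t\theta-v)\,dt,\quad
W(z)=e^{-\tau(L)}\frac{k(p,\theta,\hat z)u(p,\hat z)}{|z|^2}.
\]
Applying $\theta\cdot\grad_v$ to the limit, in the sense of distributions, gives $W(-v)$.
\end{proof}

\subsection{Interior Points}

Let $\omega(\alpha)=(\cos\alpha,\sin\alpha,0)$. For bounded functions $b$ on $[-1,1]$ and $v$ on $S^2$, and for $R\in SO(3)$, define
\[
\mathcal B[b,v](R)=\int_0^\pi b(\cos\alpha)\,v(R\omega(\alpha))\,d\alpha,\qquad
\hat b(m)=\int_0^\pi b(\cos\alpha)e^{im\alpha}d\alpha .
\]
The next lemma is a version of \cite[Theorem 2.2]{BJJ} for measurable coefficients.

\begin{lemma}\label{HalfCircle}
Let the medium be rotation invariant. Put $\theta=Re_1$, and let $L_\e$ be the chord through $y+\e Re_2$ with direction $\theta$. Then in $L^1_{\rm loc}(X\times SO(3))$,
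\[
\e D(y,L_\e)\to e^{-\tau_+(y,\theta)}\,\mathcal B[k(y,\cdot),u(y,\cdot)](R).
\]
The limit is determined by the data.
\end{lemma}

\begin{proof}
In \eqref{D} write $x=y+\e R\omega(\alpha)/\sin\alpha$. Then $\e|x-y|^{-2}dx=d\alpha$, and the rest of the integrand is bounded. For fixed $(R,\alpha)$, $x$ is a translate of $y$ by a vector tending to zero. Continuity of translation in $L^1$ and dominated convergence give the limit. Since $(y,R,\e)$ are local coordinates on pairs $(y,L)$, the left side is known almost everywhere for almost every $\e$.
\end{proof}

Let $Y_\ell^m$ be the usual orthonormal harmonics with polar axis $e_3$. For a polynomial $v$,
\[
v(R\omega(\alpha))=\sum_{\ell,m}\langle v\circ R,Y_\ell^m\rangle\,Y_\ell^m(e_1)\,e^{im\alpha}.
\]
By Schur's relations, the functions $R\mapsto\langle v\circ R,Y_\ell^m\rangle$ are orthogonal for normalized Haar measure, with squared norms $\|v_\ell\|^2/(2\ell+1)$. Therefore
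\begin{equation}\label{Plancherel}
\|\mathcal B[b,v]\|_{L^2(SO(3))}^2=\sum_{\ell\ge0}\sum_{|m|\le\ell}\frac{|Y_\ell^m(e_1)|^2}{2\ell+1}\,\|v_\ell\|_{L^2}^2\,|\hat b(m)|^2 .
\end{equation}
This extends to $v\in L^2(S^2)$ by density. Recall that $Y_\ell^m(e_1)\ne0$ exactly when $\ell-m$ is even.

From now on $\kappa=k-\tilde k$. If $\kappa$ is smooth, we call it \emph{flat} at $x_0$ when $\partial_x^\beta\kappa(x_0,\cdot)=0$ for all $\beta$.

\begin{prop}\label{Dichotomy}
Suppose two triples with rotation invariant media have the same data, and $\sigma=\tilde\sigma$. Then for almost every $x$,
\begin{equation}\label{Vanishing}
u_\ell(x,\cdot)\ne0\quad\Longrightarrow\quad\hat\kappa(x,m)=0\ \text{ for }m=-\ell,-\ell+2,\dots,\ell .
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] For almost every $x$, either $\kappa(x,\cdot)=0$ or $u(x,\cdot)$ is a polynomial.
\item[(ii)] Suppose $\kappa$ is continuous and $\kappa(x_0,\cdot)\ne0$, or $\kappa$ is smooth and not flat at $x_0$. Then on some ball about $x_0$, only finitely many $u_\ell$ are nonzero.
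\end{enumerate}
\end{prop}

\begin{proof}
Since $w=\tilde w$, we have $u=\tilde u$. Lemma \ref{HalfCircle} gives $\mathcal B[\kappa(x,\cdot),u(x,\cdot)]=0$, and \eqref{Plancherel} gives \eqref{Vanishing}.

The functions $e^{im\alpha}$ with $m$ even form an orthogonal basis of $L^2(0,\pi)$, and so do those with $m$ odd. If $\kappa(x,\cdot)\ne0$, then $\hat\kappa(x,m_0)\hat\kappa(x,m_1)\ne0$ for some even $m_0$ and odd $m_1$. By \eqref{Vanishing}, $u_\ell(x,\cdot)=0$ for $\ell\ge\max(|m_0|,|m_1|)$. This proves (i).

For (ii), choose $m_0,m_1$ in this way for a nonzero function $\partial_x^\beta\kappa(x_0,\cdot)$, with $\beta=0$ in the continuous case. Then $\partial_x^\beta\hat\kappa(\cdot,m_i)$ has no zeros near $x_0$. The zeros of $\hat\kappa(\cdot,m_i)$ there lie in a union of finitely many smooth hypersurfaces. So the same bound on $\ell$ holds almost everywhere near $x_0$.
\end{proof}

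\section{Higher Order Singularities}

Where $u$ has finite degree, \eqref{Vanishing} imposes only finitely many conditions on $\kappa(x,\cdot)$. We obtain more from weaker singularities of the data. These involve multiple scattering. However, their components of highest degree under rotation involve single scattering only, and so are linear in $\kappa$.

Throughout this section $X$ is convex, both media are regular, the data agree, $\sigma=\tilde\sigma$ and $u=\tilde u$. By \eqref{Outgoing} and Proposition \ref{Functional},
\begin{equation}\label{Equal}
\int_Le^{-\tau_+}(S_\phi-\tilde S_\phi)=0
\end{equation}
for almost every $L$. If $\phi u$ is continuous and compactly supported, then $S_\phi$ and $\tilde S_\phi$ are continuous on $\overline X\times S^2$, so \eqref{Equal} holds for every chord.

\subsection{Interior Moments}

For $q\in C^\infty(S^2)$ and $j\ge0$, let $\F_j[q](\xi)$ be the Fourier transform of $|z|^{j-2}q(\hat z)$, with kernel $e^{-i\xi\cdot z}$. Away from $\xi=0$ it is smooth and homogeneous of degree $-1-j$. For fixed $\xi\ne0$, the map $q\mapsto\F_j[q](\xi)$ is a distribution on $S^2$. Put $\zeta_0=e_1+ie_3$, and for $b\in C^\infty[-1,1]$ define
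\[
\mu_{N,j}(b)=\F_j\big[(\zeta_0\cdot\omega)^{N+j}\,b(e_1\cdot\omega)\big](e_2).
\]

\begin{lemma}\label{Moments}
If $u$ has degree $N$ on a ball $B\subset X$, then for every $j\ge0$ the function $\mu(x)=\mu_{N,j}(\kappa(x,\cdot))$ is a polynomial on $B$.
\end{lemma}

\begin{proof}
\emph{Step 1: expansion.} Let $a\in C_c^\infty(B\times S^2)$ and $|\xi|=1$. By \eqref{G},
\[
e^{-i\lambda\xi\cdot x}G(e^{i\lambda\xi\cdot x}a)=\int e^{-i\lambda\xi\cdot z}\,k(x,\theta\cdot\hat z)\,e^{-\tau(x,x-z)}a(x-z,\hat z)\,\frac{dz}{|z|^2}.
\]
The Taylor series in $\rho$ of $e^{-\tau(x,x-\rho\omega)}a(x-\rho\omega,\omega)$ is $\sum_j(-\rho)^j(T^ja)(x,\omega)/j!$. Subtract its first $M$ terms, multiplied by a cutoff in $z$ equal to one near zero. The remaining amplitude has $M$ integrable derivatives, so it contributes $O(\lambda^{-M})$. Removing the cutoff from a homogeneous term changes its Fourier transform by a rapidly decreasing function. This is the usual symbol expansion of a weakly singular operator; compare \cite{SteUhl}. Uniformly on $\overline X\times S^2$, we get
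\begin{gather*}
G(e^{i\lambda\xi\cdot x}a)\sim e^{i\lambda\xi\cdot x}\sum_{j\ge0}\lambda^{-1-j}G_ja,\\
G_ja(x,\theta)=\frac1{j!}\F_j\big[k(x,\theta\cdot\omega)\,(-T)^ja(x,\omega)\big](\xi).
\end{gather*}
Each $G_j$ preserves $C_c^\infty(B\times S^2)$, so the expansion can be iterated.

Take $\phi=e^{i\lambda\xi\cdot x}\chi$ with $\chi\in C_c^\infty(B)$. By Lemma \ref{FiniteDegree}, $\chi u$ is smooth. The tail $(I-G)^{-1}G^M(\phi u)$ of $S_\phi$ is $O(\lambda^{-M})$. Hence
\[
S_\phi\sim e^{i\lambda\xi\cdot x}\sum_{j\ge0}\lambda^{-1-j}s_j,\qquad
s_j=\sum_{m+j_1+\dots+j_m=j+1}G_{j_1}\cdots G_{j_m}(\chi u).
\]

\emph{Step 2: a pointwise identity.} Take $\xi\perp\theta$. The exponential is constant on chords with direction $\theta$, so \eqref{Equal} gives $\int_Le^{-\tau_+}(s_j-\tilde s_j)=0$ on these chords. Fix $y\in B$, extend $\sigma$ smoothly to $\R^3$, and set
\[
E(x)=\exp\int_0^{(x-y)\cdot\theta}\sigma(x-t\theta)\,dt .
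\]
Then $Ee^{\tau_+}$ is constant on the same chords, so $\int E\,(s_j-\tilde s_j)(x,\theta)\,dx=0$. Integrate by parts in $x$ and use that $\chi$ is arbitrary. It follows that the sum, over $m+j_1+\dots+j_m=j+1$, of the terms
\begin{multline}\label{Terms}
\frac{\F_{j_1}\otimes\dots\otimes\F_{j_m}}{j_1!\cdots j_m!}
\Big[u(x,\omega^m)\,D_m^{j_m}\,k(x,\omega^{m-1}\cdot\omega^m)\cdots\\
\cdots D_1^{j_1}\,k(x,\theta\cdot\omega^1)E(x)\Big]_{x=y}
\end{multline}
is the same for $k$ and $\tilde k$. Here $D_i=\omega^i\cdot\grad-\sigma$ acts on everything to its right. The functional $\F_{j_i}$ acts in $\omega^i$ and is evaluated at $\xi$.

\emph{Step 3: rotation.} Put $\theta=Re_1$ and $\xi=Re_2$ with $R\in SO(3)$. Substitute $R\omega^i$ for $\omega^i$, and put $x=y+Rx'$. Then the functionals are evaluated at $e_2$, the scalar products do not depend on $R$, and $D_i=\omega^i\cdot\grad_{x'}-\sigma$.

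Each term \eqref{Terms} is now a polynomial in the entries of $R$. The factor $u(y,R\omega^m)$ has degree at most $N$. An $x'$ derivative of order $l$ of $\sigma$ or $k$ at $x'=0$ has degree at most $l$. A derivative of order $l\ge1$ of $E$ has degree at most $l-1$, because
\[
\log E=\int_0^{x_1'}\sigma\big(y+R(x'-te_1)\big)\,dt .
\]
There are at most $j+1-m$ derivatives in all. So degree $N+j$ is reached only if $m=1$ and all $j$ derivatives fall on $k$. We conclude that
\[
\Phi(R)=\F_j\big[u_N(y,R\omega)\,(R\omega\cdot\grad_y)^j\kappa(y,e_1\cdot\omega)\big](e_2)
\]
agrees on $SO(3)$ with a polynomial of degree less than $N+j$.

Take $R=R_*R_\beta$, where $R_*\in SO(3)$ is arbitrary and $R_\beta$ is the rotation
\[
R_\beta\omega=(e_2\cdot\omega)e_2+\tfrac12e^{i\beta}(\zeta_0\cdot\omega)\bar\zeta_0+\tfrac12e^{-i\beta}(\bar\zeta_0\cdot\omega)\zeta_0 .
\]
The coefficient of $e^{i(N+j)\beta}$ in $\Phi(R_*R_\beta)$ must vanish. With $\zeta=R_*\bar\zeta_0$, this says
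\[
u_N(y,\zeta)\,(\zeta\cdot\grad)^j\mu(y)=0 .
\]
Every null vector is a multiple of such a $\zeta$. Choose three linearly independent null vectors for which the polynomial $u_N(\cdot,\zeta)$ is not identically zero. For each of them $(\zeta\cdot\grad)^j\mu=0$ on $B$. Hence all derivatives of $\mu$ of order $3j$ vanish.
\end{proof}

The next lemma is the only place where analyticity in the angle is used.

\begin{lemma}\label{Analytic}
If $b$ is real analytic on $[-1,1]$ and $\mu_{N,j}(b)=0$ for all $j\ge0$, then $b$ is a polynomial of degree less than $N$.
\end{lemma}

\begin{proof}
Let $P_\ell$ be the Legendre polynomial. For $0<s<3$, the Fourier transform of $|z|^{-s}P_\ell(e_1\cdot\hat z)$ is $c_\ell(s)|\xi|^{s-3}P_\ell(e_1\cdot\hat\xi)$, where
\[
c_\ell(s)=(-i)^\ell2^{3-s}\pi^{3/2}\,\frac{\Gamma((\ell+3-s)/2)}{\Gamma((\ell+s)/2)};
\]
see \cite[Chapter IV, Theorem 4.1]{SteWei}. Put $n=N+j$. Multiplying by $(\zeta_0\cdot z)^n$ applies $(i\zeta_0\cdot\grad_\xi)^n$ to the transform. On the complex line $\xi=e_2+t\zeta_0$ we have $\xi\cdot\xi=1$ and $e_1\cdot\xi=t$. So the transform of $(\zeta_0\cdot z)^n|z|^{-s}P_\ell(e_1\cdot\hat z)$ at $e_2$ equals $i^nc_\ell(s)P_\ell^{(n)}(0)$.

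This identity continues analytically to $\operatorname{Re}s<n+3$, with the right side identically zero if $\ell<n$. Take $s=N+2$ and write $b=\sum b_\ell P_\ell$. Then
\[
\mu_{N,j}(b)=i^{N+j}\psi^{(N+j)}(0),\qquad\psi=\sum_{\ell\ge N}c_\ell(N+2)\,b_\ell P_\ell .
\]
The numbers $c_\ell(N+2)$, $\ell\ge N$, are bounded and nonzero. A function is analytic on $[-1,1]$ exactly when its Legendre coefficients decay exponentially \cite[Theorem 9.1.1]{Sze}. So $\psi$ is analytic, and the hypothesis makes it a polynomial of degree less than $N$. It is also orthogonal to all such polynomials. Thus $\psi=0$, and $b_\ell=0$ for $\ell\ge N$.
\end{proof}

\subsection{Boundary Determination}

To show that the polynomials of Lemma \ref{Moments} vanish, we need one point where $\kappa$ is flat. If $u$ has finite degree on all of $X$, we find it on the boundary. We use concentrated oscillating test functions, in the spirit of Kohn and Vogelius \cite{KohVog}.

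\begin{lemma}\label{Boundary}
If $u$ has degree $N$ on $X$, then $\kappa$ is flat at some point of $\partial X$.
\end{lemma}

\begin{proof}
By Lemma \ref{FiniteDegree}, $u$ is smooth on $\overline X\times S^2$. Since $f\not\equiv0$, there is a nonempty open $\Sigma\subset\partial X$ on which $u(p,\cdot)$ is a nonzero polynomial. Assume inductively that the $x$ derivatives of $\kappa$ of order less than $m$ vanish on $\Sigma$, where $m\ge0$. Put the origin at any point of $\Sigma$, with inner normal $e_3$. Then
\[
\kappa(x,c)=x_3^m\,b(c)+O(|x|^{m+1})
\]
for a smooth $b$, and the same holds after differentiating in $c$. We must show that $b=0$.

Fix $\theta$ with $\theta_3>0$, and let $L$ be the chord entering at $(0,\theta)$. Choose a smooth vector field $V$ tangent to $\partial X$ with $V(0)=\partial_1$. For $\chi\in C_c^\infty(\{x_3>0\}\setminus\R\theta)$ and small $h$, set
\[
\phi=(hV)^M\big[\chi(\cdot/h)\big],\qquad r=h^{(m+3)/(m+4)},\qquad M=(m+3)^2 .
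\]
Then $\phi$ is uniformly bounded and supported in $X\cap\{|x|\le Ch\}$. Also
\[
(h/r)^M=r^{m+3}=o(h^{m+2}).
\]
Split $G=G_{\rm near}+G_{\rm far}$ by inserting in \eqref{G} a smooth cutoff in $(x-y)/r$, equal to one near zero. Then $\|G_{\rm near}\|\le Cr$, and $G_{\rm near}$ enlarges supports by at most $Cr$. We claim that for each $j\ge0$,
\begin{equation}\label{Far}
\|G_{\rm far}G_{\rm near}^j(\phi u)\|_\infty\le C_j(h/r)^M .
\end{equation}

To see this, write the value at $(x,\theta')$ as $\int_{X^{j+1}}\mathcal K\,\phi(y_j)\,dy_0\cdots dy_j$, where $\mathcal K$ is the product of the kernels and $u$. Integrate by parts $M$ times with $\mathbf V=\sum_iV_{y_i}$. This field is tangent to the boundary and to the diagonals $y_i=y_{i+1}$, so there are no boundary terms. For all $l$ we have $\mathbf V^l(y_i-y_{i+1})=O(|y_i-y_{i+1}|)$. Hence differentiating the lengths, directions and cutoffs of the short steps costs only a constant. Each derivative of a function of $x-y_0$ costs at most $C/r$. Thus
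\[
|(\mathbf V^t)^M\mathcal K|\le Cr^{-M}|x-y_0|^{-2}\prod_i|y_i-y_{i+1}|^{-2},
\]
and \eqref{Far} follows.

By \eqref{Far} and induction, $G^j(\phi u)=G_{\rm near}^j(\phi u)+O(r^{m+3})$ for each $j$. Summing the tail with $(I-G)^{-1}$ gives
\[
S_\phi=G(\phi u)+\sum_{j=2}^{m+2}G_{\rm near}^j(\phi u)+O(r^{m+3}).
\]
For $j\ge2$, the function $(G_{\rm near}^j-\tilde G_{\rm near}^j)(\phi u)$ is supported in $|x|\le Cr$, where $\kappa=O(r^m)$. It is therefore $O(r^{m+2})$, and its integral over $L$ is $O(r^{m+3})$. So \eqref{Equal} gives
\[
h^{-m-2}\int_Le^{-\tau_+}(G-\tilde G)(\phi u)\to0 .
\]

Insert \eqref{G}, move $(hV)^M$ onto the kernel, and replace $(x,y)$ by $(ht\theta,hy)$. The rescaled integrand is bounded by $Ct^m(1+t)^{-2-M}|\chi(y)|$, so we may pass to the limit. Since $\chi$ is arbitrary, we get
\[
\int_0^\infty t^m(\partial_1^MW)(t\theta-y)\,dt=0,\qquad W(z)=\frac{b(\theta\cdot\hat z)\,u(0,\hat z)}{|z|^2},
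\]
whenever $y_3>0$ and $y\notin\R\theta$. Applying $(\theta\cdot\grad_y)^{m+1}$ gives $(\partial_1^MW)(-y)=0$. So for $z_3<0$, $W$ is a polynomial in $z_1$ which tends to zero at infinity. Hence it vanishes there.

The polynomial $u(0,\cdot)$ is nonzero on a dense set. Therefore $b(\theta\cdot\omega)=0$ whenever $\theta_3>0>\omega_3$. These scalar products fill $[-1,1)$, so $b=0$.
\end{proof}

\section{Reconstruction and Stability}

\subsection{Proof of Theorem \ref{SigmaTheorem}}

By Proposition \ref{Functional}, $w=\tilde w$ on almost every chord, including its endpoints. It is enough to prove $\sigma=\tilde\sigma$, because $u=e^{\tau_+}w$ and $f=u|_{\Gamma_-}$. At the entry point of $L$,
\begin{equation}\label{XRay}
w=f(L)e^{-\tau(L)} .
\end{equation}
This settles the case of a known source.

For an unknown source, note that $u=w=\tilde w=\tilde u$ on $\Gamma_+$, and that this function is positive by Lemma \ref{Positive}. Lemma \ref{Entry} then gives
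\[
\int_{L}(\sigma-\tilde\sigma)=\log\frac{k(p,\theta,-\theta')}{\tilde k(p,\theta,-\theta')},\qquad L=(p,\theta),
\]
for almost every $p$ and almost all incoming $\theta,\theta'$. By reciprocity the right side is symmetric in $\theta$ and $\theta'$. (Symmetry of $k$ is also used to separate attenuation from scattering in \cite{SteTam,CHS}.) So the left side is a function $c(p)$ of $p$ alone. Reversing $L$ shows that $c$ has the same value at both ends of almost every chord.

By Sard's theorem, each $p\in\partial X$ is joined to some $q$ by a chord which is transversal at both ends. All pairs near $(p,q)$ are then joined by chords. So $c$ is almost everywhere constant near $p$, and hence on each component of $\partial X$.

On the outer component $c=0$, since near a point of positive curvature there are open sets of arbitrarily short chords. From the highest point of any other component, a transversal chord leads upward to a component which reaches higher. There are finitely many components, so $c=0$ on all of them. The X-ray transform of $\sigma-\tilde\sigma$ therefore vanishes, and $\sigma=\tilde\sigma$. \qed

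\subsection{Proof of Theorem \ref{MainTheorem}}

The first assertion follows from Theorem \ref{SigmaTheorem} and Proposition \ref{Dichotomy}(i). Together with Lemma \ref{Edge}, it gives (b).

In cases (a) and (c), Lemma \ref{Positive} shows that $u$ vanishes identically on no ball. If $\kappa\ne0$ in case (c), Proposition \ref{Dichotomy}(ii) gives a ball on which $u$ is a nonzero solution of finite degree. This is impossible for the media of Lemma \ref{Generic}.

In case (a), suppose $\kappa\ne0$. Let $U$ be a component of the open set of points of $X$ where $\kappa$ is not flat. By Proposition \ref{Dichotomy}(ii), each point of $U$ lies in a ball on which $u$ has some degree $N$. Since $u_N$ is polynomial in $x$, the degree is the same on every smaller ball. So $N$ is constant on $U$. By Lemma \ref{Moments}, each function $\mu_{N,j}(\kappa(x,\cdot))$ agrees on $U$ with one polynomial.

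Next, $\kappa$ is flat at some point of $\overline U$. If $U\ne X$, any point of $X\cap\partial U$ will do. If $U=X$, use Lemma \ref{Boundary}. Our polynomials vanish to infinite order at this point, so they are zero. By Lemma \ref{Analytic}, $\kappa(x,\cdot)$ is a polynomial of degree less than $N$ for each $x\in U$.

For almost every $x\in U$, \eqref{Vanishing} holds and $u_N(x,\cdot)\ne0$. Fix such an $x$. List the points of $(0,\pi)$ where $\kappa(x,\cos\alpha)$ changes sign, and append zeros to obtain $N$ numbers $\alpha_1,\dots,\alpha_N$. The product $\prod_i\sin(\alpha-\alpha_i)$ is a combination of the $e^{im\alpha}$ with $m=-N,-N+2,\dots,N$. So
\[
\int_0^\pi\kappa(x,\cos\alpha)\prod_{i=1}^N\sin(\alpha-\alpha_i)\,d\alpha=0 .
\]
The integrand has one sign, so $\kappa(x,\cdot)=0$. Thus $\kappa$ vanishes on $U$, which contradicts the definition of $U$. \qed

\subsection{Proof of Theorem \ref{Counterexample}}\label{NonSection}

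Take $\sigma=1$. Choose coordinates so that $0$ is the unique lowest point of $\overline X$ and $\partial X$ has positive curvature there. Let $\Omega=\{\omega\in S^2:\omega_3>1/2\}$. For small $\delta$, the cap $X\cap\{x_3<2\delta\}$ is convex, and every $\omega\in\Omega$ is strictly incoming at the points of $\partial X$ with $x_3\le2\delta$.

Choose three nonnegative smooth bump functions:
\begin{itemize}
\item $\beta$, on oriented lines, centered at $\delta e_3+\R e_1$;
\item $\chi$, on $S^2$, centered at $e_3$;
\item $g_+$, supported near $\pi/2$, such that $g_-(\alpha)=g_+(\pi-\alpha)$ is not the same function.
\end{itemize}
Write $\omega=\theta\cos\alpha+\eta\sin\alpha$, with $\eta$ a unit vector perpendicular to $\theta$, and set
\[
k_\pm(x,\theta,\omega)=\e\,\beta(x+\R\theta)\,\chi(\eta)\,g_\pm(\alpha)\,\frac{e^{\tau_+(x,\theta)}}{Jf(x,\omega)} .
\]
Take the supports so small that $\omega\in\Omega$, $\theta\notin\Omega$ and $x_3<2\delta$ on the support of $k_\pm$. The rays which define $\tau_+$ and $Jf$ here meet $\partial X$ transversally, so $k_\pm$ have the stated regularity. For small $\e$, \eqref{Absorption} holds strictly.

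No light is scattered into $\Omega$, and only light in $\Omega$ is scattered. So $u=Jf$ for directions in $\Omega$, and $G^2=0$. The function $A_2u$ depends on $g_\pm$ only through $\int g_\pm\sin\alpha\,d\alpha$. Hence $u$ and $w$ are the same for both media.

Since $G^2=0$, \eqref{D} has no error term. Let $L$ lie on a line in the support of $\beta$, and let $y+r\eta$ be the point of that line closest to $y\in X$. Using $e^{-\tau(x,y)}Jf(y,\omega)=Jf(x,\omega)$, we find
\[
D_\pm(y,L)=\frac{\e\,\beta(L)\chi(\eta)}{r}\int g_\pm(\alpha)\,d\alpha .
\]
The integral is over those $\alpha$ for which the ray from $y$ in direction $\omega$ reaches the line without leaving $X$.

If $\chi(\eta)\ne0$, this includes the whole support of $g_\pm$. Indeed, the ray reaches the line within a bounded distance, and so below height $2\delta$ if the support of $\beta$ is small enough. Below that height a ray with direction in $\Omega$ cannot leave $X$. Since $\int g_+=\int g_-$, we get $D_+=D_-$, and the data agree. \qed

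\medskip
There is a simpler example for reciprocal kernels. Let $f$ be the indicator of a cap of directions disjoint from $\Omega$. Let $k=\e b(-\theta)b(\omega)$, with $b\ge0$ smooth and supported in $\Omega$. No light is ever scattered, so $(1,k)$ and $(1,0)$ have the same data. Thus reciprocity cannot replace rotation invariance in Theorem \ref{MainTheorem}(b).

\subsection{Stability Estimates}

The steps which use only leading singularities are quantitative. Measure the difference between two functionals by
\begin{align*}
\e_0&=\esssup_L\,\sup_{y,r}\frac{|H_L-\tilde H_L|(B_r(y))}{2r},\\
\e_1&=\esssup_{y,L}\,\dist(y,L)\,|D(y,L)-\tilde D(y,L)| .
\end{align*}

\begin{prop}
If $f=\tilde f$, then for almost every chord,
\[
|f(L)|\,\Big|\int_L(\sigma-\tilde\sigma)\Big|\le C\e_0 .
\]
If the media are rotation invariant, then for almost every $x$, every $\ell$, and $m=-\ell,-\ell+2,\dots,\ell$,
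\[
\|u_\ell(x,\cdot)\|_{L^2}\,|\hat\kappa(x,m)|\le C_\ell\big(\e_0+\e_1+\|\sigma-\tilde\sigma\|_{L^\infty}\big).
\]
Apart from $\ell$, the constants depend only on $X$ and on upper bounds for the coefficients and sources.
\end{prop}

\begin{proof}
Since $|H_L-\tilde H_L|\ge|w-\tilde w|\,\delta_L$, we have $|w-\tilde w|\le\e_0$ on almost every chord. The first estimate follows from \eqref{XRay}. We also get $\|u-\tilde u\|_{L^\infty}\le C(\e_0+\|\sigma-\tilde\sigma\|_{L^\infty})$. The two limits in Lemma \ref{HalfCircle} differ by at most $\e_1$. So $|\mathcal B[\kappa(x,\cdot),u(x,\cdot)]|\le C(\e_0+\e_1+\|\sigma-\tilde\sigma\|_{L^\infty})$, and \eqref{Plancherel} gives the second estimate.
\end{proof}

\end{document}
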